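\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}

\title{Half Twists And The Tail Of The Colored Khovanov Homotopy Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Willis's theorem that the colored Khovanov homotopy types of a B-adequate link stabilize as the color grows. The proof consists of one estimate for half twists and one count of circles, and it does not use Rozansky's theorem on the tail of colored Khovanov homology. At distance $d$ from the top $q$-degree it gives stabilization from color $d$ onward, for every B-adequate link. The same estimate constructs the colored homotopy types and identifies the tail of the unknot.
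\end{abstract}

\section{Introduction}

Lipshitz and Sarkar \cite{LS} refined the Khovanov homology \cite{Khov} of a link $L$ to a spectrum $\X(L)=\bigvee_j\X^j(L)$. Rozansky \cite{Roz} showed that an infinite twist categorifies the Jones-Wenzl projector. Willis \cite{W}, and independently Lobb, Orson and Sch\"utz \cite{LOS}, combined the two constructions to define a colored Khovanov homotopy type. Willis went on to prove that it has a tail for B-adequate links. We reprove the main results of \cite{W}, which are the following three theorems.

\begin{theorem}\label{exists}
Every link diagram $D$ containing finitely many Jones-Wenzl projectors has a Khovanov homotopy type $\X(D)$, whose reduced cohomology is the homology defined by the categorified projectors of \cite{Roz,CK}. In particular, $\mathfrak{sl}_2(\mathbb C)$ colored links and quantum spin networks have Khovanov homotopy types.
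\end{theorem}

\begin{theorem}\label{tail}
The suitably shifted Khovanov homotopy types of an $n$-colored B-adequate link stabilize as $n\to\infty$. The summand at distance $d$ from the top $q$-degree is independent of $n$ for $n\geq d$.
\end{theorem}

Theorem \ref{tail precise} gives the shifts. The range obtained in \cite{W} is $n>2d+\chi^!+1$, where $\chi^!$ is a minimal crossing number of the link. For the unknot, whose $n$-colored homotopy type is written $\X(T(n,\infty))$, the limit can be read off from finite torus knots.

\begin{theorem}\label{unknot}
For each even $j\geq0$, the spectra $\X^{j-n}(T(n,\infty))$ are independent of $n\geq\max(j,1)$. Their common value is $S^0$ for $j=0$, and is
\[\X^0(T(j,\infty))\simeq\X^{(j-1)^2}(T(j,j-1))\qquad\text{for }j>0.\]
\end{theorem}

The main simplification is in Theorem \ref{tail}. The proof in \cite{W} rests on two results from Rozansky's paper \cite{Roz2}. The first is a family of maps between colored homology groups, assembled from six kinds of local transformation, which are isomorphisms in a range of homological degrees. The second is a vanishing theorem proved with a spectral sequence, which converts that range into a range of $q$-degrees. Each local transformation is then lifted to spectra. We use neither result, and we never expand a categorified projector. The argument takes place in one $q$-degree and uses only three formal properties of $\X$: invariance, the skein cofibration, and vanishing in degrees that have no generators.

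Several ingredients have precedents. Pulling a turnback through twists is the method of Sto\v{s}i\'c \cite{Sto} and Rozansky \cite{Roz}, and it also underlies the existence proofs in \cite{W,LOS}. Our proof of Theorem \ref{exists} differs from those only in its bookkeeping. Proposition \ref{estimate} is a quantitative relative of the theorem of Islambouli and Willis \cite{IW} on infinite positive braids. The plan of replacing each cabled crossing by a projector, and then removing one copy of each state circle, comes from Armond's proof \cite{Arm} for the colored Jones polynomial, which builds on \cite{AD}. That a cabled crossing approximates a categorified projector appears in the appendix of \cite{Roz2}. Bounding degrees by counting state circles is classical \cite{LT}. To our knowledge the new points are these. A single half twist is an accurate enough substitute for a projector, both at the crossings and when a circle is removed. Also, the circle to be removed can be freed from the \emph{middle} of its cable by a direct count, with no isotopy (Lemma \ref{cut}).

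Section 2 fixes conventions and states the results that we quote. Section 3 proves the half twist estimate and constructs $\X(D)$, and Section 4 specializes to colored links and spin networks. Theorems \ref{tail} and \ref{unknot} are proved in Sections 5 and 6.

\section{Background}

\subsection{Grading Conventions}

Let $D$ be an oriented link diagram with $n^+$ positive and $n^-$ negative crossings. A Khovanov generator is a resolution of $D$ with each circle labelled $v_+$ or $v_-$. If it uses $t$ 1-smoothings, then it has homological degree $t-n^-$ and $q$-degree $t+\#v_+-\#v_-+n^+-2n^-$.

The colored theory has a right-handed and a left-handed version, and we treat both at once by fixing a sign $\e$. The \emph{base smoothing} of a crossing is the 0-smoothing if $\e=+$ (right-handed), and the 1-smoothing if $\e=-$ (left-handed). To \emph{flip} a crossing is to give it the other smoothing. The \emph{base resolution} of $D$ uses the base smoothing everywhere, and $|D|$ denotes its number of circles. We call $D$ \emph{adequate} if each crossing joins two different base circles. This means A-adequate for $\e=+$ and B-adequate for $\e=-$.

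We remove the orientation shifts by setting
\begin{equation}\label{shift}
\Y^w(D):=\begin{cases}\Sigma^{n^-}\X^{n^+-2n^-+w}(D)&\text{if }\e=+,\\[2pt] \Sigma^{-n^+}\X^{2n^+-n^--w}(D)&\text{if }\e=-,\end{cases}
\qquad\qquad \Z^d(D):=\Y^{d-|D|}(D).
\end{equation}
A generator with $h$ flips then gives a cell of dimension $\e h$ in $\Y^w(D)$, where $w=h+\e(\#v_+-\#v_-)$. The orientation enters the construction of \cite{LS} only through the grading shifts, so $\Y^w(D)$ and $\Z^d(D)$ do not depend on it.

\subsection{Three Properties of the Khovanov Homotopy Type}

The spectrum $\X^j(D)$ has one cell for each generator of $q$-degree $j$, and its reduced cellular cochain complex is the Khovanov complex in that degree. We need the following facts.

\begin{enumerate}[(K1)]
\item If $w<-|D|$, then $\Y^w(D)\simeq *$.

\item Let $D_b$ and $D_f$ be obtained from $D$ by giving one crossing its base smoothing and by flipping it, respectively. There is a cofibration sequence with middle term $\Y^w(D)$ and outer terms $\Y^w(D_b)$ and $\Sigma^{\e}\Y^{w-1}(D_f)$, in this order for $\e=+$ and in the opposite order for $\e=-$. So if one outer term is contractible, the other is equivalent to $\Y^w(D)$.

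\item Let $D$ and $D'$ represent the same oriented link. Suppose that $D$ has $a$ more crossings of sign $\e$, and $b$ more crossings of sign $-\e$, than $D'$. Then $\Y^w(D)\simeq\Sigma^{\e b}\Y^{w+a-2b}(D')$.
\end{enumerate}

Property (K1) holds because a resolution with $h$ flips has at most $|D|+h$ circles, so there are no generators with $w<-|D|$. Properties (K2) and (K3) are the skein cofibration and the invariance theorem of \cite{LS} (Theorems 2 and 1 there), rewritten using (\ref{shift}). They show that $\Z^d(D)$ measures distance $d\geq 0$ from the extreme $q$-degree of the complex. By (K3), an isotopy that preserves $n^+$, $n^-$ and $|D|$ preserves $\Z^d$. So does the removal of a kink of sign $\e$, for which $a=1$, $b=0$ and $|D|=|D'|+1$.

\subsection{Twists and Categorified Projectors}

Let $\sigma_i$ be the braid generator whose base smoothing is the identity braid. It has sign $\e$ when its strands are oriented in parallel, and sign $-\e$ otherwise. A \emph{positive word} is a product of the $\sigma_i$ without inverses, however its strands are oriented. Positive words for the same braid differ by Reidemeister III moves and planar isotopy \cite{Gar}, so we identify them. The half twist on $N$ strands is given by
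\[\Delta_1=1,\qquad \Delta_{N+1}=\Delta_N\,\sigma_N\sigma_{N-1}\cdots\sigma_1 .\]
In $\Delta_N$ each pair of strands crosses once, and the full twist $\Delta_N^2$ is central. A positive word \emph{contains} $\Delta_N^m$ if it equals $\alpha\Delta_N^m\beta$ for positive words $\alpha,\beta$. These notions are unchanged if the braid is rotated by $180^\circ$ in the plane. We write $\otimes$ for placing braids side by side, and $I_N$ for the identity braid.

The next result serves only to identify the cohomology in Theorem \ref{exists}.

\begin{theorem}[Rozansky \cite{Roz}]\label{Rozansky}
Normalize the Khovanov complex of $\Delta_N^{2k}$ so that its identity resolution has bidegree $(0,0)$. These complexes converge to the categorified projector $\mathbf P_N$. That is, given $h_0$, for all large $k$ the complex of $\Delta_N^{2k}$ is homotopy equivalent to one that agrees with $\mathbf P_N$ in homological degrees of absolute value at most $h_0$.
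\end{theorem}

The two values of $\e$ give mirror versions of $\mathbf P_N$, corresponding to power series in $q$ and in $q^{-1}$. With matching conventions, $\mathbf P_N$ is homotopy equivalent to the projector of Cooper and Krushkal, by their uniqueness theorem \cite[Section 3]{CK}.

\section{A Homotopy Type for Diagrams with Projectors}

\subsection{The Half Twist Estimate}

A \emph{turnback} on a braid is an arc joining two adjacent endpoints at one end of the braid.

\begin{lemma}\label{pull}
Suppose that $D$ contains a copy of $\Delta_N^m$ with a turnback. Let $D'$ be obtained by pulling the turnback through to the other end, which leaves $\Delta_{N-2}^m$ on the remaining strands. Then $\Y^w(D)$ is a shift $\Sigma^{\e m(N-1)}\Y^{w-mN}(D')$, up to equivalence.
\end{lemma}

\begin{proof}
The braid lies on a twisted ribbon, and the turnback slides along this ribbon. Orient the link. The two strands joined by the turnback are oppositely oriented. So in each half twist they cross each other with sign $-\e$, and they cross each of the other $N-2$ strands once with each sign. These are exactly the crossings that disappear. Apply (K3) with $a=m(N-2)$ and $b=m(N-1)$.
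\end{proof}

\begin{proposition}\label{estimate}
Let $D[\gamma]$ denote a link diagram with a positive word $\gamma$ on $N$ strands in a chosen rectangle, and let $m\geq1$. If $\gamma$ contains $\Delta_N^m$, then $\Z^d(D[\gamma])\simeq\Z^d(D[\Delta_N^m])$ in each of the following cases:
\begin{enumerate}[(a)]
\item $d\leq (m-1)N$;
\item $d\leq mN+1$, and the $N$ strands of the rectangle lie on distinct base circles.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\gamma=\alpha\Delta_N^m\beta$. We delete the letters of $\alpha$ and $\beta$ one at a time, always choosing a letter adjacent to $\Delta_N^m$. Deleting a letter means giving it the base smoothing, so the base resolution never changes. Let $E$ be the current diagram. Flipping the chosen letter puts a turnback on $\Delta_N^m$, and we let $E'$ be the result of pulling it through. By (K2) and Lemma \ref{pull}, the deletion preserves $\Z^d$ if $\Y^{d-|E|-1-mN}(E')\simeq*$. By (K1), this holds whenever
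\begin{equation}\label{goal}
d\leq mN+|E|-|E'|.
\end{equation}

The base resolutions of $E$ and $E'$ agree outside the rectangle, where they consist of $N$ arcs and some circles. Inside it, $E'$ has one cap, one cup and no closed component. The $N$ arcs lie on at least one base circle of $E$ and on at most $N$ base circles of $E'$. Thus $|E|-|E'|\geq1-N$, which gives (\ref{goal}) in case (a). In case (b) the arcs lie on $N$ different base circles of $E$, and in $E'$ the cap joins two of them. Thus $|E|-|E'|\geq1$, which gives (\ref{goal}) again.
\end{proof}

\subsection{Proving Theorem \ref{exists}}

We draw a projector on $N$ strands as a \emph{box} $P_N$. For a diagram $D$ with boxes, let $D(\mathbf k)$ be the link diagram in which the $i$th box is filled with $k_i$ full twists. Base resolutions, orientations and the numbers $|D|$ and $n^\pm$ refer to the diagram in which every box is filled with the identity braid. Full twists are pure braids, so an orientation of $D$ orients every $D(\mathbf k)$. Also $|D(\mathbf k)|=|D|$.

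Apply Proposition \ref{estimate}(a) to one box at a time. It shows that the spectra $\Z^d(D(\mathbf k))$ with all $k_i\geq\max(d,1)$ are equivalent to one another, through the maps of (K2).

\begin{definition}\label{def}
Let $\Z^d(D)$ be this common value. Define $\Y^w(D)$ and $\X^j(D)$ from it by (\ref{shift}), and put $\X(D):=\bigvee_j\X^j(D)$.
\end{definition}

These are the stable values that define the right-handed and left-handed homotopy types in \cite{W}.

\begin{proof}[Proof of Theorem \ref{exists} for diagrams]
The normalized Khovanov complex of $D(\mathbf k)$ is the planar composite of the complexes of the twists with the complex of the tangle outside the boxes. Every factor is supported in homological degrees $\e h$ with $h\geq0$. Fix a bidegree. By Theorem \ref{Rozansky}, when all $k_i$ are large the homology in this bidegree is unchanged if the twists are replaced by categorified projectors. When all $k_i$ are large, this homology is also the reduced cohomology of $\Y^w(D)$ in the corresponding degree, by Definition \ref{def}.
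\end{proof}

\subsection{Properties of Boxes}

Properties (K1) and (K2) and Proposition \ref{estimate} remain true for diagrams with boxes, and so does (K3) for isotopies that carry the boxes along. Indeed, each statement involves finitely many diagrams and degrees, so we may fill all the boxes with one sufficiently large number of twists.

\begin{corollary}\label{boxes}
Consider a box $P_N$ in a diagram $D$.
\begin{enumerate}[(i)]
\item If $k\geq\max(d,1)$, then replacing the box by any positive word containing $\Delta_N^{2k}$ preserves $\Z^d(D)$. In particular, a box absorbs any positive word adjacent to it.
\item If $d\leq N+1$ and the strands of the box lie on distinct base circles, then replacing the box by any positive word containing $\Delta_N$ preserves $\Z^d(D)$.
\item If the box has a turnback, then $\Y^w(D)\simeq*$ for all $w$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is Proposition \ref{estimate}(a) with $m=2k$. For (ii), Proposition \ref{estimate}(b) with $m=1$ compares both the given word and $\Delta_N^{2k}$ with $\Delta_N$. For (iii), fill the box with $\Delta_N^{2k}$ and pull the turnback through. It emerges in the same pair of positions, so the number of base circles is unchanged. By Lemma \ref{pull} and (K1), the spectrum is contractible as soon as $w-2kN<-|D|$.
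\end{proof}

\section{Colored Links and Quantum Spin Networks}

Take a diagram of a framed colored link, with the blackboard framing. Replace each component of color $n$ by $n$ parallel strands, oriented alike and passing through one box $P_n$. For a spin network, replace each edge labelled $n$ by $n$ strands passing through a box $P_n$, and join the strands without crossings at each vertex \cite{KL}. Colored Khovanov homology and categorified spin networks are defined by inserting categorified projectors into these diagrams \cite{CK,Roz2}. We define the homotopy type to be $\X$ of the same diagram, and write $\X_c$ in the case of a colored link.

\begin{proof}[End of the proof of Theorem \ref{exists}]
The cohomology has already been identified, so only invariance remains. Fill the boxes with full twists. A full twist slides along its cable, over or under any other cable. Hence moving a box along its cable, or performing a framed isotopy, gives an isotopy of the filled diagrams that preserves the crossings in the twists. By (K3), it preserves $\X$.

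Changing a framing, or twisting a vertex of a spin network, amounts to inserting braids next to boxes. By (K2) and Corollary \ref{boxes}(iii), a letter $\sigma_i^{\pm1}$ next to a box can be deleted at the cost of an overall grading shift. So these moves only shift the gradings.
\end{proof}

\section{The Tail for B-Adequate Links}

\subsection{Strategy}

We compare the colors $n$ and $n+1$ in three steps. First, a cabled crossing next to boxes is as good as a half twist, so it can be replaced by a box. This leaves a crossingless diagram made of bands of parallel circles. Second, the middle circles of each band can be released from all boxes but one. Third, a released circle can be removed by a Reidemeister I move. Nothing in the three steps depends on the sign $\e$.

\subsection{Notation and a Precise Form of Theorem \ref{tail}}

Let $L$ be an oriented adequate diagram with $\pi$ positive crossings, $\nu$ negative crossings and $\zeta$ base circles. Let $L_n$ be the diagram with boxes obtained by giving every component the color $n\geq1$. Its base resolution consists of $n$ parallel copies of each base circle of $L$. We call these $n$ copies a \emph{band}.

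For $\e=-$, put $s_n:=n^2(2\pi-\nu)+n\zeta$. Since $L_n$ has $n^2\pi$ positive crossings, $n^2\nu$ negative crossings and $n\zeta$ base circles, (\ref{shift}) gives
\begin{equation}\label{translate}
\Z^{-j}(L_n)=\Sigma^{-n^2\pi}\X_c^{s_n+j}(L_n).
\end{equation}
By (K1), this spectrum is contractible for $j>0$.

\begin{theorem}\label{tail precise}
Let $L$ be an adequate diagram and let $n\geq1$. Then $\Z^d(L_{n+1})\simeq\Z^d(L_n)$ for all $d\leq n$. In particular, if $L$ is B-adequate, the left-handed colored homotopy types satisfy
\[\Sigma^{-(n+1)^2\pi}\X_c^{s_{n+1}+j}(L_{n+1})\;\simeq\;\Sigma^{-n^2\pi}\X_c^{s_n+j}(L_n)\qquad\text{whenever }n\geq-j.\]
\end{theorem}

\begin{remark}
The number $s_n$ is the shift $s(n,0)$ of \cite{W}. As there, the suspensions align the all-1 resolutions; our $\Sigma$ raises dimension. The result in \cite{W} asserts a sequence of maps from color $n+1$ to color $n$ that are equivalences for $n>\chi^!-2j+1$. That inequality implies $n\geq-j$, and the statement places no condition on the earlier maps, so it follows from Theorem \ref{tail precise}. We do not claim that our equivalences induce the particular maps of \cite{Roz2}, or that our range is optimal.
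\end{remark}

The proof passes through two crossingless diagrams with boxes. To form $G_n$, start from the base resolution of $L_n$. At each crossing of $L$, place a box $P_{2n}$ across the two bands that meet there. These are different bands, because $L$ is adequate. On each band place one further box $P_n$, called its \emph{anchor}.

For $0\leq 2r\leq n$, form $M_{n,r}$ from $G_n$ by keeping the anchors and replacing the box at each crossing by
\begin{equation}\label{split}
P_r\otimes I_{n-2r}\otimes P_{2r}\otimes I_{n-2r}\otimes P_r ,
\end{equation}
as in Figure \ref{picture}. In each band of $M_{n,r}$, the middle $n-2r$ circles meet no box except the anchor.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.45cm,y=.55cm]
\foreach \x in {1,2,3,4,5,7,8,9,10,11}{\draw (\x,0)--(\x,3);}
\draw[fill=white] (.6,1) rectangle (11.4,2);
\node at (6,1.5) {$P_{10}$};
\node at (14,1.5) {$\rightsquigarrow$};
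\foreach \x in {17,18,19,20,21,23,24,25,26,27}{\draw (\x,0)--(\x,3);}
\draw[fill=white] (16.6,1) rectangle (18.4,2);
\draw[fill=white] (19.6,1) rectangle (24.4,2);
\draw[fill=white] (25.6,1) rectangle (27.4,2);
\node at (17.5,1.5) {$P_2$};
\node at (22,1.5) {$P_4$};
\node at (26.5,1.5) {$P_2$};
\end{tikzpicture}
\caption{The two bands at a crossing of $L$, in $G_5$ (left) and in $M_{5,2}$ (right).}
\label{picture}
\end{figure}

\subsection{The Proof}

\begin{lemma}\label{crossings}
If $d\leq2n+1$, then $\Z^d(L_n)\simeq\Z^d(G_n)$.
\end{lemma}

\begin{proof}
Call the arcs of $L$ between consecutive crossings its \emph{edges}, and count a crossingless component as one edge. Fill the boxes of $L_n$ with many full twists and distribute them along the cables. This isotopy shows that we may put a box on every edge without changing $\Z^d$. On each band, choose one of these boxes as the anchor.

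View a cabled crossing so that its base smoothing consists of $2n$ vertical strands. It is then the positive word $B$ in which the left $n$ strands cross the right $n$ strands. By Corollary \ref{boxes}(i), we may insert $\Delta_n\otimes\Delta_n$ between $B$ and the boxes on its two lower edges. Now
\[(\Delta_n\otimes\Delta_n)B=\Delta_{2n}.\]
By adequacy, these $2n$ strands lie on distinct base circles. So Corollary \ref{boxes}(ii) lets us replace $\Delta_{2n}$ by a box $P_{2n}$. Do this at every crossing. Each box $P_n$ that is not an anchor is now adjacent to a box $P_{2n}$. Fill it with twists and absorb them by Corollary \ref{boxes}(i). The result is $G_n$.
\end{proof}

\begin{lemma}\label{cut}
If $2r\leq n$ and $d\leq2r+1$, then $\Z^d(G_n)\simeq\Z^d(M_{n,r})$.
\end{lemma}

\begin{proof}
Number the circles of each band $C_1,\dots,C_n$ in order. For $0<g<n$, let \emph{gap} $g$ be the annulus between $C_g$ and $C_{g+1}$. Let gaps $0$ and $n$ be the regions just outside the band, next to $C_1$ and $C_n$. Call gap $g$ a \emph{middle gap} if $r\leq g\leq n-r$.

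Fix $k\geq\max(d,1)$, and let $W$ be the word obtained by filling the three boxes of (\ref{split}) with $k$ full twists. It has no crossing in a middle gap. By Corollary \ref{boxes}(i), we may replace the box at each crossing of $L$ by $W\Delta_{2n}^{2k}$. The anchors are now the only boxes. If we delete all crossings that lie in middle gaps, then each of the three blocks of (\ref{split}) carries $k$ full twists followed by a positive word. By Corollary \ref{boxes}(i) again, the resulting diagram computes $\Z^d(M_{n,r})$. So it is enough to show that each deletion preserves $\Z^d$.

Let $E$ be the diagram at some stage, and let $x$ be a crossing in a middle gap $g$ of some band. For a set $S$ of crossings of $E$, let $E_S$ be the diagram obtained by flipping the crossings in $S$ and giving all others the base smoothing. By repeated use of (K2), deleting $x$ preserves $\Z^d$ provided that
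\begin{equation}\label{states}
\Y^{d-|E|-|S|}(E_S)\simeq*\qquad\text{for every $S$ containing $x$.}
\end{equation}
There are two cases. In both, the gaps are those of the band we have chosen.

\emph{Case 1: $S$ meets all of the gaps $0,\dots,r$, or all of the gaps $n-r,\dots,n$.} By symmetry assume the former, and choose one crossing of $S$ in each of these gaps. These $r+1$ crossings form a path through $r+2$ distinct base circles: a circle of another band, followed by $C_1,\dots,C_{r+1}$. Flipping them first lowers the number of circles by $r+1$, and each further flip raises it by at most one. Hence $|E_S|\leq|E|+|S|-2(r+1)$. Since $d<2(r+1)$, we get $d-|E|-|S|<-|E_S|$, and (K1) gives (\ref{states}).

\emph{Case 2: $S$ misses some gap $a\leq r$ and some gap $b\geq n-r$.} Then $a<g<b$. Every crossing of $S$ that touches one of $C_{a+1},\dots,C_b$ joins two adjacent circles among them, and $x$ is such a crossing. Travel along the band from the anchor to the first such crossing. In $E_S$, its two strands come straight from the anchor and turn back there. So Corollary \ref{boxes}(iii) gives (\ref{states}).
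\end{proof}

\begin{lemma}\label{remove}
If $2r\leq n$ and $d\leq n+1$, then $\Z^d(M_{n+1,r})\simeq\Z^d(M_{n,r})$.
\end{lemma}

\begin{proof}
The diagram $M_{n+1,r}$ is obtained from $M_{n,r}$ by adding to each band a middle circle that meets only the anchor. We remove these circles one at a time. Let $E$ and $E'$ be the diagrams before and after one removal. Let $E''$ be obtained from $E'$ by replacing the relevant anchor $P_n$ by $P_{n+1}$, with the last strand closed up by a small loop beside the box.

We first show that $\Z^d(E)\simeq\Z^d(E'')$. Orient the circles of each band in parallel, and fill all boxes with $k$ full twists, for $k$ large. Outside the anchor, the extra circle of $E$ is an arc with no crossings. Lift this arc above the diagram and lay it down along a new route. On leaving the top of the anchor, it passes over the later strands to reach the last position. It then runs down beside the anchor, and passes back over the same strands to reenter at the bottom. This isotopy produces $E''$ with its anchor filled by $u^{-1}\Delta_{n+1}^{2k}u$, where $u$ is the braid formed by one of the two passages. The full twist is central, so this braid equals $\Delta_{n+1}^{2k}$. Thus the filled diagrams $E$ and $E''$ represent the same oriented link. They have the same numbers of positive crossings, negative crossings and base circles, so (K3) gives the claim.

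By Corollary \ref{boxes}(ii), we may replace the anchor of $E''$ by $\Delta_{n+1}=\Delta_n\sigma_n\sigma_{n-1}\cdots\sigma_1$. The letter $\sigma_n$ occurs only once, and together with the small loop it forms a kink of sign $\e$. Removing the kink preserves $\Z^d$. What remains is $E'$ with its anchor replaced by $\Delta_n\sigma_{n-1}\cdots\sigma_1$. Since $d\leq n+1$, Corollary \ref{boxes}(ii) shows that this diagram computes $\Z^d(E')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail precise}]
Take $r=\lfloor n/2\rfloor$, so that $2r\leq n$ and $d\leq n\leq2r+1$. The three lemmas give
\[\Z^d(L_{n+1})\simeq\Z^d(G_{n+1})\simeq\Z^d(M_{n+1,r})\simeq\Z^d(M_{n,r})\simeq\Z^d(G_n)\simeq\Z^d(L_n).\]
The second statement follows from (\ref{translate}).
\end{proof}

This proves Theorem \ref{tail}.

\section{The Tail of the Unknot}

Take $\e=+$, and let $U$ be the crossingless diagram of the unknot. Then $U_n$ is the closure of a single box $P_n$, that is, the infinite torus link $T(n,\infty)$. It has $n$ base circles, so $\X^{j-n}(T(n,\infty))=\Z^j(U_n)$.

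\begin{proof}[Proof of Theorem \ref{unknot}]
The diagram $U$ is adequate, so Theorem \ref{tail precise} shows that $\Z^j(U_n)$ is independent of $n\geq\max(j,1)$. For $j=0$ the common value is $\Z^0(U_1)=\X^{-1}(U)=S^0$.

For $j>0$ the common value is $\Z^j(U_j)=\X^0(T(j,\infty))$. Put $\delta=\sigma_1\cdots\sigma_{j-1}$, so that $\delta^j=\Delta_j^2$. The half twist can be written as $\delta\Delta_{j-1}$, and therefore
\[\delta^{j-1}=\delta^{-1}\Delta_j^2=\Delta_{j-1}\Delta_j\]
contains $\Delta_j$. By Corollary \ref{boxes}(ii), we may replace the box of $U_j$ by $\delta^{j-1}$. This gives the standard diagram of $T(j,j-1)$, which has $j$ base circles and $(j-1)^2$ crossings, all positive. By (\ref{shift}),
\[\Z^j(U_j)\simeq\Y^0(T(j,j-1))=\X^{(j-1)^2}(T(j,j-1)).\qedhere\]
\end{proof}

\end{document}
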